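\documentclass{article}
\usepackage{amsmath,amssymb}

\newtheorem{theor}{Theorem}[section]
\newtheorem{prop}[theor]{Proposition}
\newtheorem{cor}[theor]{Corollary}
\newtheorem{lemma}[theor]{Lemma}
\newtheorem{defin}[theor]{Definition}
\newenvironment{proof}{\par{\bf Proof: }}{\hfill{\bf Q.E.D.}\par}

\newcommand{\Z}{{\bf Z}}
\newcommand{\R}{{\bf R}}
\newcommand{\C}{{\bf C}}
\newcommand{\al}{\alpha}
\newcommand{\fn}{\mathfrak n}
\newcommand{\adeg}{\widehat{\rm deg}\,}
\newcommand{\ach}{\widehat{\rm ch}\,}
\newcommand{\achi}{\widehat\chi}
\newcommand{\bz}{\boldsymbol\zeta}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\covol}{covol}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Str}{Str}

\begin{document}

\title{Kostant's Laplacian and the arithmetic character formula for Chevalley schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}
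\maketitle

\begin{abstract}
We give a short proof of the formula of Kaiser and K\"ohler for the arithmetic character of the cohomology of a line bundle on a flag variety over $\Z$, which contains the Jantzen sum formula. The proof rests on the tensor identity and on Kostant's formula for the Laplacian of a finite-dimensional complex. It applies to all types, including $G_2$, $F_4$ and $E_8$, and it determines the constant in the formula for every weight. The same computation yields the equivariant Ray-Singer torsion of flag manifolds for isolated fixed points.
\end{abstract}

\tableofcontents
\parindent=0pt
\parskip=5pt

\section{Introduction}

The Weyl character formula can be proved with little knowledge of the representations it describes. The Euler characteristic of homogeneous bundles on a flag variety $G/B$ is additive, and it is linear over the representation ring of $G$. It equals $1$ for the trivial bundle, and it vanishes for line bundles of degree $-1$ along one of the ${\bf P}^1$-fibrations of $G/B$. Only one map has these properties. This is a variant of Donkin's proof \cite[2.2]{Do}, \cite[II.5.8--5.10]{Jan}.

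In this article we prove the arithmetic character formula of Kaiser and K\"ohler \cite[Th.~7.1]{KK} in the same way. For a Chevalley scheme $G$ over $\Z$ and a line bundle ${\cal L}_\lambda$ on $G/P$, that formula evaluates
$$
\sum_q(-1)^q\sum_\mu e^\mu\log\frac{\#H^q(G/P,{\cal L}_\lambda)_{\mu,{\rm tor}}}{\covol H^q(G/P,{\cal L}_\lambda)_\mu}\,\,,
$$
where $\mu$ runs over the weights and the covolumes refer to the $L^2$-metric. The original proof uses the fixed point formula in Arakelov geometry \cite{KR}, the analytic torsion of Hermitian symmetric spaces \cite{K1} and a submersion formula along a tower of fibrations. It excludes the types $G_2$, $F_4$ and $E_8$. It also leaves one constant undetermined, unless $\lambda$ is dominant or $G/P$ is Hermitian symmetric.

Our argument has three steps. The Dolbeault complex splits into finite-dimensional complexes, one for each irreducible representation. If their Reidemeister torsions are added to the arithmetic character, the result is linear over the representation ring (Section 3). The sum is formal, so nothing has to be regularized. Next, Kostant's formula gives these torsions explicitly, and shows that their sum differs from a linear expression by the Jantzen sum (Section 4). Thus the two sides of the desired formula differ by a linear map, and the uniqueness argument above identifies this map (Section 5). We work with the metric of the Killing form, which in general is not K\"ahler. The K\"ahler metric enters at the end through a scalar factor.

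Up to a multiple of the Weyl character, the formula is equivalent to the Jantzen sum formula. Jantzen \cite{J1} proved the latter with restrictions on the prime, and Andersen \cite{A} proved it in general. The simplest proof we know of is Andersen's, as presented in \cite[II.8]{Jan} and by Andersen and Kulkarni \cite{AK}. It constructs a chain of homomorphisms between integral cohomology groups along a reduced expression of the longest Weyl group element, computes their cokernels in rank one, and identifies the ends of the chain by Serre duality. None of these steps is needed here. We use Kostant's formula instead, and we obtain the normalization of the $L^2$-metric, which Andersen's argument does not address, from the trivial bundle alone. Andersen's method has the advantage of being purely algebraic and of extending to quantum groups.

Several of our ingredients are borrowed. The corrected character of Section 3 is an unregularized form of the equivariant Quillen metric, and its additivity comes from Milnor's formula for the torsion of an extension \cite[Th.~3.2]{Mi}. The arrangement of the spectrum along root strings, with eigenvalues proportional to $k(k+r)$, was found by K\"ohler \cite{K1} for Hermitian symmetric spaces; see also \cite[Prop.~5.1]{KK}. Our contribution is the observation that linearity over the representation ring can replace the fixed point formula.

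The last section is not needed for the main result. There we derive the formula \cite[Th.~5.4]{KK} for the equivariant analytic torsion, for all types and with its constant. For $G_2$, $F_4$ and $E_8$ this constant is still undetermined in \cite[Th.~1.2]{K2}. No result of \cite{KK} is used in our proofs.

\section{Flag varieties and their Dolbeault complexes}

In this section we fix the notation and state the classical results which we shall use.

Let $G$ be a semisimple Chevalley scheme over $\Z$. We take $G$ simply connected, since passing to the covering changes neither the flag varieties nor the cohomology groups and their weight spaces. Let $T$ be a split maximal torus with weight lattice $X^*(T)$, roots $\Sigma$, positive roots $\Sigma^+$ and Weyl group $W$. Let $\rho$ be half the sum of the positive roots and let $B$ be the Borel subgroup with roots $-\Sigma^+$. We fix a Chevalley basis with root vectors $X_\al$ and denote by $G_c$ the associated compact form. The Killing form $\kappa$ defines a scalar product on the weights, and we set
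$$
b_\al:=\kappa(X_\al,X_{-\al})=2/\|\al\|^2\,\,.
$$
Whenever a weight $\lambda$ is under consideration, we abbreviate
$$
\nu:=\rho+\lambda\,\,,\qquad r_\al:=\langle\al^\vee,\rho+\lambda\rangle\,\,.
$$

Let $R:=\R[X^*(T)]^W$. The characters $\chi_V$ of the irreducible $G_\C$-modules $V$ form a basis of $R$. The formal, possibly infinite, sums $\sum_Vc_V\chi_V$ with $c_V\in\R$ form an $R$-module $\widehat R\supset R$. The Weyl characters
$$
\chi_\nu:=\frac{\sum_{w\in W}(-1)^{l(w)}e^{w\nu}}{\sum_{w\in W}(-1)^{l(w)}e^{w\rho}}
$$
satisfy $\chi_{w\nu}=(-1)^{l(w)}\chi_\nu$, and in particular
\begin{equation}\label{refl}
\chi_{\nu+k\al}=-\chi_{\nu-(k+r_\al)\al}\qquad(k\in\Z)\,\,.
\end{equation}

\begin{defin}
A map $F:X^*(T)\to\widehat R$ is $R$-linear if
$f\cdot F(\lambda)=\sum_\mu f_\mu F(\lambda+\mu)$
for all $\lambda$ and all $f=\sum f_\mu e^\mu\in R$.
\end{defin}

The map $\lambda\mapsto\chi_{\rho+\lambda}$ is $R$-linear, as one sees by moving $f$ inside the sum over $W$. Hence so is
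\begin{equation}\label{string}
\lambda\mapsto\sum_{k\in\Z}c_k\chi_{\rho+\lambda+k\al}
\end{equation}
for any root $\al$ and any real numbers $c_k$ independent of $\lambda$. This sum makes sense in $\widehat R$, because each $\chi_V$ occurs for at most two values of $k$.

Let $P\supseteq B$ be a parabolic subgroup, $X=G/P$ and $K=P_\C\cap G_c$, so that $X_\C=G_c/K$. Write $\Sigma^+=\Sigma_K^+\sqcup\Psi$, where $\Sigma_K$ is the root system of $K$. The antiholomorphic tangent space at the base point is $\fn_P=\bigoplus_{\al\in\Psi}\C X_{-\al}$. Let $(\theta_\al)$ be the dual basis, so that $\theta_\al$ has weight $\al$, and set $\theta_S=\bigwedge_{\al\in S}\theta_\al$ for $S\subseteq\Psi$. We use invariant Hermitian metrics on $X_\C$ for which the $\theta_S$ are orthogonal and $|\theta_S|^2=\prod_{\al\in S}x_\al^{-1}$. The {\bf Killing metric} is given by $x_\al=b_\al$. The K\"ahler metric $g_{X_0}$ of \cite{KK} is given by $x_\al=\al^\vee(X_0)$, where $X_0\in X^*(T)\otimes\R$ satisfies $\al^\vee(X_0)=0$ on $\Sigma_K$ and $\al^\vee(X_0)>0$ on $\Psi$.

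Cohomology always carries the $L^2$-metric of harmonic forms. For the Killing metric we integrate against the invariant measure of mass $1$. For $g_{X_0}$, with K\"ahler form $\omega$, we follow \cite{KK} and use $(\omega/2\pi)^n/n!$, where $n=\#\Psi$. This measure has mass
\begin{equation}\label{volume}
\vol X=\prod_{\al\in\Psi}\frac{\al^\vee(X_0)}{\langle\al^\vee,\rho\rangle}\,\,.
\end{equation}
Indeed, both sides are polynomials in $X_0$. If $X_0$ is a weight, then $\omega/2\pi$ is the Chern form of the corresponding ample line bundle. So $\vol X$ is the leading coefficient of its Hilbert polynomial, which is given by Weyl's dimension formula.

A $P$-module $M$ defines the sheaf ${\cal L}(M)$ of $M$-valued functions on $G$ with $f(gp)=p^{-1}f(g)$. We write ${\cal L}_\lambda$ if $M$ has rank one and weight $\lambda$.

\begin{theor}\label{BK} (Bott \cite{Bott}, Kostant \cite{Ko})
Let $M$ be a finite-dimensional $P_\C$-module with a $K$-invariant metric.

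a) The $G_c$-finite part of the Dolbeault complex of ${\cal L}(M)$ is, functorially in $M$, the orthogonal sum over all irreducible $V$ of the complexes $V\otimes C_V(M)$, where
$$
C_V(M):=\Big(\bigwedge\nolimits^\bullet\fn_P^\vee\otimes V^\vee\otimes M\Big)^K
$$
carries the differential of $\fn_P$-cohomology. On $V\otimes C_V(M)$ the $L^2$-metric is the tensor product metric times a factor independent of $M$ and of the degree.

b) Let $M$ be irreducible with highest weight $\lambda$. If $\nu$ is singular, the cohomology vanishes. Otherwise $\nu=w(\rho+\lambda_0)$ with $\lambda_0$ dominant, and the cohomology is irreducible with highest weight $\lambda_0$ and lies in degree $l(w)$.

c) \cite[Th.~5.7]{Ko} Let $M$ be as in b) and let $V$ have highest weight $\mu$. For the Killing metric, $dd^*+d^*d$ acts on $C_V(M)$ by the scalar $\frac12(\|\rho+\mu\|^2-\|\nu\|^2)$.
\end{theor}

Over $\Z$ we need two standard facts \cite[II.4.5, II.4.6, II.5.4]{Jan}. They hold over every field and hence, by base change, over $\Z$.
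\begin{enumerate}
\item[(Z1)] $H^\bullet(G/B,{\cal O})=\Z$, in degree $0$. More generally, for a character $\lambda$ of $P$ the pull-back $H^\bullet(G/P,{\cal L}_\lambda)\to H^\bullet(G/B,{\cal L}_\lambda)$ is bijective.
\item[(Z2)] If $r_\gamma=0$ for a simple root $\gamma$, then $H^\bullet(G/B,{\cal L}_\lambda)=0$, because ${\cal L}_\lambda$ has degree $-1$ on the fibres of a ${\bf P}^1$-bundle.
\end{enumerate}

The following observation of Kostant will allow us to compare metrics.

\begin{lemma}\label{harm}
Let $\nu=w(\rho+\lambda_0)$ with $\lambda_0$ dominant, let $V$ have highest weight $\lambda_0$, and set $S_0=\{\al\in\Sigma^+\,|\,r_\al<0\}$. Then the space of weight $-\lambda$ in $\bigwedge^\bullet\fn_B^\vee\otimes V^\vee$ is contained in $\theta_{S_0}\otimes V^\vee$.
\end{lemma}
\begin{proof}
If $\theta_S\otimes V^\vee$ contains the weight $-\lambda$, then $\lambda+\sum_S\al$ is a weight of $V$. Among the weights of $V$, the scalar product with $\nu$ is largest at $w\lambda_0=\lambda+\rho-w\rho=\lambda+\sum_{S_0}\al$. Thus $\sum_S(\al,\nu)\le\sum_{S_0}(\al,\nu)$. As $\nu$ is regular, this forces $S=S_0$.
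\end{proof}

\section{The corrected arithmetic character}

A {\bf Hermitian module} is a finitely generated abelian group $E$ with a Hermitian metric on $E_\C$. Let $\covol E$ be the square root of the Gram determinant of a basis of $E/E_{\rm tor}$, and set
$$
\adeg E:=\log\#E_{\rm tor}-\log\covol E\,\,.
$$
This degree is additive in short exact sequences whose outer terms carry the subspace and the quotient metric. If $N$ is free, then $\adeg(N\otimes E)=\rk N\cdot\adeg E+\rk E\cdot\adeg N$. For graded modules, $\adeg$ denotes the alternating sum.

The {\bf torsion} of a finite-dimensional complex $(C,d)$ of Hermitian vector spaces is
$$
\tau(C):=\sum_q(-1)^q\log{\det}'d^q\,\,,
$$
where ${\det}'d^q$ is the product of the non-zero singular values of $d^q:C^q\to C^{q+1}$. It is additive in orthogonal sums and does not change if all metrics are multiplied by the same factor. The torsion of a complex of Hermitian modules is that of its complexification. We give $H^\bullet(C)$ the subquotient metric, which is the metric of harmonic representatives.

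\begin{lemma}\label{tors}
a) For a bounded complex $C$ of Hermitian modules,
$$\tau(C)=\adeg C-\adeg H^\bullet(C)\,\,.$$

b) Let $0\to C'\to C\to C''\to0$ be an exact sequence of such complexes, with the induced metrics. Let $\cal H$ be its long exact sequence, with $H^q(C')$ in degree $3q$. Then $\tau(C)-\tau(C')-\tau(C'')=\tau({\cal H})$.

c) If $dd^*+d^*d$ is a scalar $c>0$, then $2\tau(C)=\log c\cdot\sum_q(-1)^{q+1}q\dim C^q$. If it is a scalar $c\le0$, then $\tau(C)=0$.
\end{lemma}
\begin{proof}
a) The isomorphism $C^q/\ker d^q\to{\rm im}\,d^q$ multiplies covolumes by ${\det}'d^q$. Hence
$$
\adeg C^q=\adeg{\rm im}\,d^{q-1}+\adeg H^q(C)+\adeg{\rm im}\,d^q+\log{\det}'d^q\,\,.
$$
Now take the alternating sum.

b) By a), both sides equal $\adeg H^\bullet(C')-\adeg H^\bullet(C)+\adeg H^\bullet(C'')$.

c) If $c\le0$, then $d=0$. Otherwise all non-zero singular values equal $\sqrt c$, and the claim follows from $\dim C^q=\rk d^q+\rk d^{q-1}$.
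\end{proof}

For a finitely generated $G$-module $E$ with a $G_c$-invariant metric, set $\ach E:=\sum_\mu e^\mu\,\adeg E_\mu$. This lies in $R$, because each simple reflection has a representative in $G(\Z)\cap G_c$, namely the image of $\left(\begin{smallmatrix}0&1\\-1&0\end{smallmatrix}\right)\in SL_2(\Z)\cap SU(2)$.

In the rest of this section and in the next one we work on $G/B$ with the Killing metric. A {\bf $B$-lattice} is a $B$-module $M$, free of finite rank over $\Z$, with a metric for which the weight spaces are orthogonal. We define
$$
\achi(M):=\sum_q(-1)^q\,\ach H^q(G/B,{\cal L}(M))\in R\,\,,
$$
$$
\tau(M):=\sum_V\tau(C_V(M))\,\chi_V\in\widehat R\,\,,\qquad Q(M):=\achi(M)+\tau(M)\,\,.
$$
Let $\Z_\lambda$ be the $B$-lattice of rank one and weight $\lambda$ with a generator of norm $1$. For $M=\Z_\lambda$ we write $\achi(\lambda)$, $\tau(\lambda)$ and $Q(\lambda)$.

\begin{prop}\label{linear}
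The map $\lambda\mapsto Q(\lambda)$ is $R$-linear.
\end{prop}
\begin{proof}
We first show that $Q$ is additive. Let $0\to M'\to M\to M''\to0$ be an exact sequence of $B$-lattices with the induced metrics. A $G$-stable lattice in $V$ provides the complexes $C_V$ with $\Z$-forms, so Lemma \ref{tors}~b) applies to
$$0\to C_V(M')\to C_V(M)\to C_V(M'')\to0\,\,.$$
Let ${\cal H}_V$ be its long exact sequence. By Theorem \ref{BK}~a), the long exact sequence $\cal H$ of sheaf cohomology over $\Z$ has complexification $\bigoplus_VV\otimes{\cal H}_V$. Applying Lemma \ref{tors}~a) to each weight space of $\cal H$, we find
\begin{align*}
\achi(M')-\achi(M)+\achi(M'')&=\sum_\mu\tau({\cal H}_\mu)e^\mu=\sum_V\tau({\cal H}_V)\chi_V\\
&=\tau(M)-\tau(M')-\tau(M'')\,\,.
\end{align*}
Thus $Q(M)=Q(M')+Q(M'')$.

Now let $N$ be a $\Z$-free $G$-module of finite rank with a $G_c$-invariant metric. Sending a function $f$ to $g\mapsto(g\otimes1)f(g)$ gives the tensor identity ${\cal L}(N\otimes\Z_\lambda)\cong N\otimes{\cal L}_\lambda$. This isomorphism is defined over $\Z$, equivariant and isometric. So both the integral cohomology and the Dolbeault complex of ${\cal L}(N\otimes\Z_\lambda)$ are those of ${\cal L}_\lambda$ tensored with $N$, metrics included. Therefore
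\begin{equation}\label{tensor}
Q(N\otimes\Z_\lambda)=\ch N\cdot Q(\lambda)+\ach N\cdot\chi_\nu\,\,.
\end{equation}
On the other hand, $N\otimes\Z_\lambda$ is filtered by $B$-submodules with subquotients $N_\mu\otimes\Z_{\lambda+\mu}$, where $N_\mu$ keeps its metric and is regarded as a trivial $G$-module. By additivity, and by (\ref{tensor}) for these trivial modules,
$$
Q(N\otimes\Z_\lambda)=\sum_\mu\rk N_\mu\cdot Q(\lambda+\mu)+\sum_\mu\adeg N_\mu\cdot\chi_{\nu+\mu}\,\,.
$$
The last sum equals $\ach N\cdot\chi_\nu$, since $\ach N\in R$. Comparing with (\ref{tensor}) gives the required identity for $f=\ch N$, and these characters span $R$.
\end{proof}

\section{The torsion of a line bundle}

For $\Psi\subseteq\Sigma^+$ set $\Psi^+:=\{\al\in\Psi\,|\,r_\al\ge0\}$ and $\Psi^-:=\{\al\in\Psi\,|\,r_\al<0\}$. The {\bf Jantzen sum} is
$$
J_\Psi(\lambda):=\sum_{\al\in\Psi^+}\sum_{k=1}^{r_\al}\chi_{\nu-k\al}\log k-\sum_{\al\in\Psi^-}\sum_{k=1}^{-r_\al}\chi_{\nu+k\al}\log k\,\,.
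$$
For $\Psi=\Sigma^+$ we write $J(\lambda)$.

\begin{prop}\label{defect}
The following map is $R$-linear:
$$
\lambda\mapsto2\tau(\lambda)-J(\lambda)+\chi_\nu\sum_{\al\in\Sigma^+,\ r_\al<0}\log b_\al\,\,.
$$
\end{prop}
\begin{proof}
The dimension of $C_V^q(\Z_\lambda)$ is the constant term of $\chi_{V^\vee}\,e^\lambda\ch\bigwedge^q\fn_B^\vee$. Differentiating $\prod_{\beta\in\Sigma^+}(1-ye^\beta)$ at $y=1$ gives
$$
\sum_q(-1)^{q+1}q\,\ch\bigwedge\nolimits^q\fn_B^\vee
=\sum_{\al\in\Sigma^+}e^\al\prod_{\beta\ne\al}(1-e^\beta)
=\sum_{\al\in\Sigma^+}\sum_{k\ge1}e^{k\al}\prod_{\beta\in\Sigma^+}(1-e^\beta)\,\,,
$$
where the sum over $k$ telescopes. By Weyl's formula, for any weight $\mu$ the constant term of $\chi_{V^\vee}\,e^\mu\prod_\beta(1-e^\beta)$ is the coefficient of $\chi_V$ in $\chi_{\rho+\mu}$. Hence
\begin{equation}\label{count}
\sum_V\chi_V\sum_q(-1)^{q+1}q\dim C^q_V(\Z_\lambda)=\sum_{\al\in\Sigma^+}\sum_{k\ge1}\chi_{\nu+k\al}\,\,.
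\end{equation}
If $\chi_{\nu+k\al}=\pm\chi_V$, the scalar in Theorem \ref{BK}~c) equals
\begin{equation}\label{eigen}
\tfrac12\left(\|\nu+k\al\|^2-\|\nu\|^2\right)=k(k+r_\al)/b_\al\,\,.
\end{equation}
For $k\geq1$ it is positive exactly when $k>-r_\al$. By Lemma \ref{tors}~c) and (\ref{refl}),
\begin{align*}
2\tau(\lambda)&=\sum_{\al\in\Sigma^+}\ \sum_{k>\max(0,-r_\al)}\chi_{\nu+k\al}\Big(\log\frac k{b_\al}+\log(k+r_\al)\Big)\\
&=\sum_{\al\in\Sigma^+}\Big(\sum_{k>\max(0,-r_\al)}\chi_{\nu+k\al}\log\frac k{b_\al}-\sum_{k>\max(0,r_\al)}\chi_{\nu-k\al}\log k\Big)\,\,.
\end{align*}
If both inner sums are extended over all $k\ge1$, the result is $R$-linear by (\ref{string}). The terms added in this way are
$$
-J(\lambda)-\sum_{\al\in\Sigma^+,\ r_\al<0}\log b_\al\sum_{k=1}^{-r_\al}\chi_{\nu+k\al}\,\,.
$$
The last sum equals $-\chi_\nu$, because $\sum_{k=0}^{-r_\al}\chi_{\nu+k\al}$ is its own negative by (\ref{refl}).
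\end{proof}

\section{The main result}

We begin with the uniqueness statement mentioned in the introduction.

\begin{lemma}\label{unique}
Let $F:X^*(T)\to R$ be $R$-linear. Assume that $F(\lambda)=0$ whenever $\rho+\lambda$ is fixed by a simple reflection. Then $F(\lambda)=F(0)\chi_{\rho+\lambda}$ for all $\lambda$.
\end{lemma}
\begin{proof}
Let $\cal F$ be the field of fractions of $\R[X^*(T)]$. Every element of $\cal F$ has a denominator in $R$, so $e^{\rho+\lambda}\mapsto F(\lambda)$ extends to an ${\cal F}^W$-linear endomorphism of $\cal F$. The extension ${\cal F}/{\cal F}^W$ is Galois with group $W$, so every such endomorphism is an $\cal F$-linear combination of the elements of $W$. Thus
$$
F(\lambda)=\sum_{w\in W}c_we^{w\nu}
$$
with $c_w\in\cal F$ independent of $\lambda$. Let $s$ be a simple reflection. By assumption,
$$\sum_{w\in W/\langle s\rangle}(c_w+c_{ws})e^{w\nu}=0\qquad\mbox{for all }\nu\in X^*(T)^s\,\,.$$
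The homomorphisms $X^*(T)^s\to{\cal F}^\times$, $\nu\mapsto e^{w\nu}$, are distinct for distinct cosets, since only $1$ and $s$ fix the wall of $s$ pointwise. By the linear independence of characters, $c_{ws}=-c_w$. Hence $c_w=(-1)^{l(w)}c_1$, which proves the claim.
\end{proof}

\begin{theor}\label{main}
Let $G$ be a semisimple Chevalley scheme of any type and let $P\supseteq B$ be a parabolic subgroup. Equip $X=G/P$ with the K\"ahler metric $g_{X_0}$. Let ${\cal L}_\lambda={\cal L}(A)$, where $A$ is a $P$-module of weight $\lambda$, free of rank one over $\Z$, with any Hermitian metric. Then
\begin{align*}
\sum_q(-1)^q&\sum_{\mu\in X^*(T)}e^\mu\Big(\log\#H^q(X,{\cal L}_\lambda)_{\mu,{\rm tor}}-\log\covol H^q(X,{\cal L}_\lambda)_\mu\Big)\\
&=-\frac12J_\Psi(\lambda)-\Big(\frac12\sum_{\al\in\Psi^+}\log\al^\vee(X_0)+\log\covol A\Big)\chi_{\rho+\lambda}\,\,.
\end{align*}
\end{theor}

By Theorem \ref{BK}~b), covolumes contribute only in degree $l(w)$. So this is \cite[Th.~7.1]{KK} without the restriction on $G$, and with the constant $C$ of that theorem equal to $-\frac12\sum_{\Psi^+}\log\al^\vee(X_0)$ in all cases.

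\begin{proof}
By Propositions \ref{linear} and \ref{defect}, the map $F:X^*(T)\to R$,
$$
F(\lambda):=2\achi(\lambda)+J(\lambda)-\chi_\nu\sum_{\al\in\Sigma^+,\ r_\al<0}\log b_\al\,\,,
$$
is $R$-linear. Suppose that $\nu$ is fixed by a simple reflection $s_\gamma$. Then $\chi_\nu=0$, and $\achi(\lambda)=0$ by (Z2). Also $J(\lambda)=0$: the root $\gamma$ contributes nothing, and $s_\gamma$ permutes the other positive roots, preserving $r_\al$ and changing the sign of $\chi_{\nu\pm k\al}$. Lemma \ref{unique} therefore applies. By (Z1) we have $\achi(0)=0$, as the constant function $1$ has norm $1$. Hence
\begin{equation}\label{full}
F(\lambda)=J(0)\chi_\nu\,\,.
\end{equation}

It remains to rewrite (\ref{full}) for a character $\lambda$ of $P$. The orthogonal projection of $\nu$ to the span of $\Sigma_K$ is the half sum $\rho_K$ of $\Sigma_K^+$. Let $\al\in\Sigma_K^+$, so that $r_\al=\langle\al^\vee,\rho\rangle>0$. For $0<k<r_\al$, the integral weight $\rho_K-k\al$ of $\Sigma_K$ is shorter than $\rho_K$ and hence singular. Thus $\chi_{\nu-k\al}=0$, and only the term $k=r_\al$ survives:
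$$
J(\lambda)=J_\Psi(\lambda)-\chi_\nu\sum_{\al\in\Sigma_K^+}\log\langle\al^\vee,\rho\rangle\,\,.
$$
The case $P=G$ gives $J(0)=-\sum_{\Sigma^+}\log\langle\al^\vee,\rho\rangle$. So (\ref{full}) becomes
\begin{equation}\label{killing}
2\achi(\lambda)=-J_\Psi(\lambda)+\chi_\nu\Big(\sum_{\al\in\Psi^-}\log b_\al-\sum_{\al\in\Psi}\log\langle\al^\vee,\rho\rangle\Big)\,\,.
\end{equation}

By (Z1), the left hand side of the theorem differs from $\achi(\lambda)$ only through the metric. For singular $\nu$ the complex cohomology and $\chi_\nu$ vanish, and we are done. Otherwise let $V$ be the complex cohomology. Regard a harmonic form on $(X_\C,g_{X_0})$ as a function on $G_c$ with values in $\bigwedge^\bullet\fn_P^\vee\otimes A_\C$. Its pull-back to $G/B$ is the same function, and it is $V$-isotypic. By Lemma \ref{harm} it has the form $f\,\theta_{\Psi^-}\otimes a$, with $f$ a scalar function and $a$ a generator of $A$. The same lemma shows that $C_V(\Z_\lambda)$ lies in a single degree, so the pull-back is harmonic for the Killing metric. The two squared norms are $\int_{G_c}|f|^2$ times
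$$
(\covol A)^2\,\vol X\prod_{\al\in\Psi^-}\al^\vee(X_0)^{-1}\qquad\mbox{and}\qquad\prod_{\al\in\Psi^-}b_\al^{-1}\,\,,
$$
respectively. By (\ref{volume}), their quotient is
$$
c=(\covol A)^2\prod_{\al\in\Psi^+}\al^\vee(X_0)\prod_{\al\in\Psi^-}b_\al\prod_{\al\in\Psi}\langle\al^\vee,\rho\rangle^{-1}\,\,.
$$
The left hand side of the theorem thus equals $\achi(\lambda)-\frac12\chi_\nu\log c$. Inserting (\ref{killing}) finishes the proof.
\end{proof}

\begin{cor} (Jantzen sum formula)
Let $\lambda$ be dominant and $\nabla=H^0(G/B,{\cal L}_\lambda)$. Let $\Delta\subseteq\nabla$ be the Weyl module, that is, the submodule generated by $\nabla_\lambda$. Then
$$
\sum_\mu e^\mu\log[\nabla_\mu:\Delta_\mu]=-\sum_{\al\in\Sigma^+}\sum_{k=1}^{r_\al-1}\chi_{\rho+\lambda-k\al}\log k\,\,.
$$
\end{cor}
\begin{proof}
The module $\nabla$ is free, and the higher cohomology vanishes by Kempf's theorem \cite[II.4.5]{Jan}. Rescale the metric so that $\covol\nabla_\lambda=1$. It is then the contravariant form, for which $\Delta$ and $\nabla$ are dual lattices \cite[II.8.17]{Jan}. So the left hand side is $2\,\ach\nabla$. By Theorem \ref{main}, the two sides differ by a real multiple of $\chi_\nu$. This multiple is zero, as neither side contains $e^\lambda$. For the right hand side, note that $\|\nu-k\al\|<\|\nu\|$ for $0<k<r_\al$, while every weight $\mu$ of a Weyl character $\chi_{\nu'}$ satisfies $\|\rho+\mu\|\le\|\nu'\|$.
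\end{proof}

{\bf Remark.} The coefficient of $\log p$ is the usual sum formula in characteristic $p$. For arbitrary $\lambda$, comparing the coefficients of $e^{\lambda_0}$ in the same way gives \cite[Cor.~7.2]{KK}.

\section{The analytic torsion for isolated fixed points}

Let $M$ be an irreducible $P_\C$-module with highest weight $\lambda$ and a $K$-invariant metric. Let $t\in T_\C\cap G_c$ satisfy $e^\al(t)\ne1$ for all roots $\al$. In this section all characters are evaluated at $t$. Let $\square_q$ be the Laplacian $(\bar\partial+\bar\partial^*)^2$ on $(0,q)$-forms with values in ${\cal L}(M)$. The equivariant analytic torsion is $Z'(0)$, where $Z$ is the analytic continuation of
$$
Z(s)=\sum_q(-1)^{q+1}q\,\Tr(t\,\square_q^{-s})
$$
and the kernel of $\square_q$ is omitted.

The functions $f(k)=\chi_{\nu\pm k\al}$ are linear combinations of powers $z^k$ with $|z|=1$, $z\ne1$. For such $f$ the series $\sum_{k\ge1}f(k)k^{-s}$ continues to an entire function. Following \cite{K1}, we denote its value and its derivative at $0$ by $\bz f$ and $\bz'f$. We have $\bz z^k=z/(1-z)$, and hence
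\begin{equation}\label{zsym}
\bz\chi_{\nu+k\al}+\bz\chi_{\nu-k\al}=-\chi_\nu\,\,.
\end{equation}

\begin{theor}
For $G$ of any type and for the metric $g_{X_0}$,
\begin{align*}
Z'(0)={}&\sum_{\al\in\Psi}\bz'(\chi_{\nu+k\al}-\chi_{\nu-k\al})-J_\Psi(\lambda)\\
&-\sum_{\al\in\Psi}\bz\chi_{\nu-k\al}\cdot\log\al^\vee(X_0)-\chi_\nu\sum_{\al\in\Psi^+}\log\al^\vee(X_0)\,\,.
\end{align*}
\end{theor}

In \cite[Th.~5.4]{KK} the first sum is written as an integral of the equivariant $R$-genus over the fixed points.

\begin{proof}
Set $z_\al:=\bz\chi_{\nu+k\al}$ for $\al\in\Psi^+$ and $z_\al:=\bz\chi_{\nu+k\al}+\chi_\nu$ for $\al\in\Psi^-$. By (\ref{zsym}), the second line of the formula is $\sum_\Psi z_\al\log\al^\vee(X_0)$.

We first treat the Killing metric. For a $K$-module $U$, the dimension of $(U\otimes M)^K$ is the constant term of $\ch U\cdot e^\lambda\prod_{\Sigma_K^+}(1-e^\beta)$. So the proof of (\ref{count}) applies to $C_V(M)$, with $\al$ running over $\Psi$. Together with (\ref{eigen}) this gives
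$$
Z(s)=\sum_{\al\in\Psi}b_\al^s\sum_{k>\max(0,-r_\al)}\chi_{\nu+k\al}\,k^{-s}(k+r_\al)^{-s}\,\,.
$$
We use the identity
$$2k^{-s}(k+r)^{-s}=k^{-2s}+(k+r)^{-2s}-\left(k^{-s}-(k+r)^{-s}\right)^2\,\,.$$
Near $s=0$ the last term is $O(|s|^2k^{-3/2})$, and the $\chi_{\nu+k\al}$ are bounded. By (\ref{refl}), $Z(s)$ therefore agrees up to $O(s^2)$ with
$$
\sum_{\al\in\Psi}\frac{b_\al^s}2\Big(\sum_{k>\max(0,-r_\al)}\chi_{\nu+k\al}k^{-2s}-\sum_{k>\max(0,r_\al)}\chi_{\nu-k\al}k^{-2s}\Big)\,\,.
$$
By (\ref{refl}) and (\ref{zsym}), the bracket has the value $2z_\al$ at $s=0$. Differentiating, we obtain
\begin{equation}\label{Zkilling}
Z'(0)=\sum_{\al\in\Psi}\bz'(\chi_{\nu+k\al}-\chi_{\nu-k\al})-J_\Psi(\lambda)+\sum_{\al\in\Psi}z_\al\log b_\al\,\,.
\end{equation}

Now put $\delta_\al:=\log(\al^\vee(X_0)/b_\al)=\log(\al,X_0)$. Join the Killing metric to $g_{X_0}$ by the metrics $x_\al=b_\al e^{u\delta_\al}$, $0\le u\le1$. They are invariant because $K$ fixes $X_0$. We keep the measure of mass $1$, which does not affect $\square$. The logarithmic derivative of the metric on forms is the bundle endomorphism $D$ which multiplies $\theta_S\otimes M$ by $-\sum_S\delta_\al$, and $\partial_u\bar\partial^*=[\bar\partial^*,D]$. The variation argument of Ray and Singer \cite[\S2]{RS}, which needs no K\"ahler condition, gives $\partial_uZ(s)=s\Str(tD\square^{-s})$. Here $\Str$ is the alternating trace. Thus
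\begin{equation}\label{vary}
\partial_uZ'(0)=\lim_{\epsilon\to0}\Str(tDe^{-\epsilon\square})-\Str(tD\,{\rm pr}_{\ker\square})\,\,.
\end{equation}
The fixed points of $t$ are non-degenerate and are indexed by $W/W_K$, where $W_K$ is the Weyl group of $K$. By the heat kernel form of the Atiyah-Bott formula \cite[\S1.8]{Gi}, the limit exists and is the sum over these points $p$ of $\Str(tD)_p/|\det_\R(1-dt_p)|$. The base point contributes
$$
\frac{\ch M}{\prod_{\beta\in\Psi}(1-e^{-\beta})}\sum_{\al\in\Psi}\delta_\al\frac{e^\al}{1-e^\al}\,\,,
$$
and the sum over $\al$ is $W_K$-invariant. Inserting Weyl's formula for $\ch M$, we see that the limit equals
$$
\sum_{\al\in\Psi}\delta_\al\sum_{w\in W}w\Big(\frac{e^\lambda}{\prod_{\beta\in\Sigma^+}(1-e^{-\beta})}\cdot\frac{e^\al}{1-e^\al}\Big)=\sum_{\al\in\Psi}\delta_\al\,\bz\chi_{\nu+k\al}\,\,.
$$
Finally, evaluation on the lowest weight vector of $M^\vee$ embeds $C_V(M)$ into the space of weight $-\lambda$ in $\bigwedge^\bullet\fn_P^\vee\otimes V^\vee$, compatibly with $D$. By Theorem \ref{BK}~b) and Lemma \ref{harm}, $D$ acts on the harmonic forms by $-\sum_{\Psi^-}\delta_\al$. So (\ref{vary}) reads $\partial_uZ'(0)=\sum_\Psi z_\al\delta_\al$. Integrating over $u$ and adding (\ref{Zkilling}) proves the theorem.
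\end{proof}

\begin{thebibliography}{Bott}

\bibitem[A]{A} H.~H.~Andersen, Filtrations of cohomology modules for Chevalley groups, Ann. Sci. \'Ecole Norm. Sup. (4) 16 (1983), 495--528.

\bibitem[AK]{AK} H.~H.~Andersen, U.~Kulkarni, Sum formulas for reductive algebraic groups, Adv. Math. 217 (2008), 419--447; arXiv:math/0612768.

\bibitem[B]{Bott} R.~Bott, Homogeneous vector bundles, Ann. of Math. 66 (1957), 203--248.

\bibitem[D]{Do} S.~Donkin, {\it Rational representations of algebraic groups}, Lecture Notes in Math. 1140, Springer 1985.

\bibitem[G]{Gi} P.~B.~Gilkey, {\it Invariance theory, the heat equation, and the Atiyah-Singer index theorem}, Publish or Perish 1984.

\bibitem[J1]{J1} J.~C.~Jantzen, Darstellungen halbeinfacher Gruppen und kontravariante Formen, J. reine angew. Math. 290 (1977), 117--141.

\bibitem[J2]{Jan} J.~C.~Jantzen, {\it Representations of algebraic groups}, 2nd ed., Amer. Math. Soc. 2003.

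\bibitem[KK]{KK} C.~Kaiser, K.~K\"ohler, A fixed point formula of Lefschetz type in Arakelov geometry III: representations of Chevalley schemes and heights of flag varieties, Invent. Math. 147 (2002), 633--669; arXiv:math/0105100.

\bibitem[K1]{K1} K.~K\"ohler, Holomorphic torsion on Hermitian symmetric spaces, J. reine angew. Math. 460 (1995), 93--116.

\bibitem[K2]{K2} K.~K\"ohler, The full asymptotic expansion of analytic torsion on homogeneous spaces, arXiv:2602.08132.

\bibitem[KR]{KR} K.~K\"ohler, D.~Roessler, A fixed point formula of Lefschetz type in Arakelov geometry I: statement and proof, Invent. Math. 145 (2001), 333--396.

\bibitem[Ko]{Ko} B.~Kostant, Lie algebra cohomology and the generalized Borel-Weil theorem, Ann. of Math. 74 (1961), 329--387.

\bibitem[M]{Mi} J.~Milnor, Whitehead torsion, Bull. Amer. Math. Soc. 72 (1966), 358--426.

\bibitem[RS]{RS} D.~B.~Ray, I.~M.~Singer, Analytic torsion for complex manifolds, Ann. of Math. 98 (1973), 154--177.

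\end{thebibliography}

\end{document}
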